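\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\gr{\operatorname{gr}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fv{\mathfrak v}
\newcommand\cA{\mathcal A}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\loc[1]{\langle #1\rangle}

\begin{document}
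\title{Lifting Monomial Ideals to Prime Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore and Nagel lifted every monomial ideal $J$ to the ideal of a reduced union of linear varieties. We determine when terms of higher order can be added to their lifting so that it becomes a prime ideal of the power series ring. With two or more new variables, this is possible exactly when $J$ is unmixed and connected in codimension one. The lifting can be made normal exactly when $J$ satisfies Serre's condition $(S_2)$. If $J$ is Artinian and there are at least three new variables, it can be made nonsingular in codimension two, and we give a combinatorial criterion for reaching codimension three. Examples show that the terms of higher order and the second variable are both needed, and that for Cohen--Macaulay monomial ideals in general one cannot go beyond codimension one.
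\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J$ be a homogeneous ideal in $S=K[X_1,\dots,X_n]$. To lift $J$ is to exhibit $S/J$ as the quotient of a larger ring by a regular sequence $u_1,\dots,u_t$. The cone over $J$ is always a lifting, so the real question is how mild the singularities of a lifting can be. Can it be reduced, or irreducible, or normal?

For perfect ideals of codimension two and Gorenstein ideals of codimension three one can vary a single matrix. Under numerical hypotheses this gives integral homogeneous liftings \cite{CO}, \cite{HTV}. Ideals in the linkage class of a complete intersection (licci ideals) can be smoothed locally in codimension three, by work of Peskine and Szpiro \cite{PS} and of Huneke and Ulrich \cite{HU1}, \cite{HU2}. Monomial ideals usually belong to none of these classes.

For monomial ideals, Migliore and Nagel \cite{MN}, extending \cite{Ha1} and \cite{GGR}, constructed a homogeneous lifting $I_0$ in any number of new variables. Their main theorem says that $I_0$ defines a reduced union of linear varieties. If $J$ is Artinian, this union is a generalized stick figure: no three components meet in codimension one. The arrangement of the components is now well understood. Murai \cite{Mu} showed that the standard polarization of an Artinian monomial ideal defines a ball or a sphere, and Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} proved this for all polarizations. These liftings are still reducible and singular in codimension one.

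Our aim is to remove those singularities. This cannot be done with homogeneous ideals: Example \ref{pentagon} gives an Artinian monomial ideal whose only homogeneous liftings come from the construction of \cite{MN}. We therefore add terms of higher order to the generators of $I_0$ and work in the power series ring. The ideal $I_0$ is recovered as the ideal of the tangent cone, so the Betti numbers and the Hilbert function are kept.

Section 2 does not use monomials. We show that a deformation given at one prime ideal extends to the whole ring after its parameters are rescaled, and we use this to remove the components of the singular locus one at a time. The rescaling is in the spirit of Gromov's localization lemma for algebraic sprays \cite{Gr}. The argument applies to rings which are not Cohen--Macaulay and to singularities which are not licci, and both occur for monomial ideals.

Section 3 contains the main result, Theorem \ref{main}. For any monomial ideal $J$ and any $t\ge2$, there is a prime lifting with tangent cone $I_0$ if and only if $J$ is unmixed and connected in codimension one. There is a normal one if and only if $S/J$ satisfies $(S_2)$. If $J$ has no embedded primes, the first criterion holds with no condition on the tangent cone. We also obtain a local converse, for unmixed monomial ideals, to the theorem of Kalkbrener and Sturmfels \cite{KS} on initial ideals of prime ideals. In characteristic zero, one new variable suffices for a prime lifting when $J$ is not Artinian.

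In section 4 we show that for Artinian $J$ and $t\ge3$ the lifting can be made nonsingular in codimension two. For $t\ge4$ it can be made nonsingular in codimension three, with tangent cone $I_0$, if and only if a certain pattern of seven monomials is absent (Theorem \ref{artinian}). This section also contains the examples showing that Theorem \ref{main} is sharp. We do not know whether codimension three can always be reached for Artinian $J$ by changing the tangent cone; see Remark \ref{open}.

\section{Deforming Ideals: The General Case}

Let $K$ be an algebraically closed field of any characteristic. Put $S=K[X_1,\dots,X_n]$, $R=S[u_1,\dots,u_t]$, $\fm=(X,u)$ and $\hat R=K[[X,u]]$.

\begin{definition}
Let $J\subset S$ be a homogeneous ideal. An ideal $I\subset\hat R$ is a {\em formal $t$-lifting} of $J$ if $u_1,\dots,u_t$ is a regular sequence on $\hat R/I$ and $I+(u)=J\hat R+(u)$. We write $I^*\subset R$ for the ideal generated by the lowest degree forms of the elements of $I$. Thus $R/I^*=\gr(\hat R/I)$ is the coordinate ring of the tangent cone.
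\end{definition}

A formal lifting has the same Betti numbers as $J$. {\em Unmixed} means that all associated primes have the same dimension. An equidimensional ring, or its defining ideal, is {\em connected in codimension one} if any two components are joined by a chain of components in which neighbors meet in codimension one. A {\em singular prime} of an ideal $I\subset B$ is a prime $\fp\supset I$ such that $(B/I)_\fp$ is not regular. Condition $(R_k)$ means regularity in codimension at most $k$.

We use three standard facts about an excellent local ring $A$.
\begin{itemize}
\item[(A)] Let $v$ be a non-zero divisor in the maximal ideal. If $\fp$ is associated to $A$, then every minimal prime of $\fp+(v)$ is associated to $A/vA$. If $A/vA$ is unmixed, or unmixed and $(S_2)$, then so is $A$ \cite[3.4.3, 5.12.2]{EGA}.
\item[(B)] If $A$ is a complete domain and $f_1,\dots,f_r$ is part of a system of parameters, then $A/(f_1,\dots,f_r)$ is equidimensional and connected in codimension one \cite[XIII, 2.1]{SGA2}.
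\item[(C)] A prime of $\hat A$ is a regular point if and only if its contraction to $A$ is. Condition $(R_k)$ and normality pass to $\hat A$. If $A$ is a domain, then $\hat A$ is a domain if and only if the normalization of $A$ is local \cite[7.8.3]{EGA}.
\end{itemize}

\begin{definition}
Let $B$ be a Noetherian local ring and $\fc$ a proper ideal. An ideal $I'$ is a {\em $\fc$-perturbation} of $I$ if there are row vectors $g$ and $g'$ generating $I$ and $I'$ such that $g'\equiv g \pmod\fc$ and every relation on $g$ is congruent modulo $\fc$ to a relation on $g'$.
\end{definition}

This property is preserved by localizing at a prime containing $\fc$. Part (ii) of the next lemma is a form of the criterion of Robbiano and Valla \cite{RV}.

\begin{lemma}\label{perturb}
\begin{itemize}
\item[(i)] If $I'$ is a $\fc$-perturbation of $I$, then any row generating $I$ can serve as $g$.
\item[(ii)] Let $\fp$ be a proper ideal. For $N\gg0$, every $\fp^N$-perturbation of $I$ has the same ideal of initial forms in $\gr_\fp B$ as $I$.
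\end{itemize}
\end{lemma}

\begin{proof}
(i) Note that $g'r\in\fc I'$ for each relation $r$ on $g$. Let $h=gV$ generate $I$, write $g=hU$, and put $h'=g'V$. The columns of $1-VU$ are relations on $g$, so the entries of $g'-h'U$ lie in $\fc I'$. By Nakayama's lemma $h'$ generates $I'$. If $hr=0$, then $Vr$ is a relation on $g$, so $h'r=h'r_0$ for some $r_0$ with entries in $\fc$. Then $r-r_0$ is a relation on $h'$.

(ii) Choose $g_i\in I$, of order $d_i$, whose initial forms $g_i^*$ generate the ideal of initial forms. Then $I\cap\fp^e=\sum\fp^{e-d_i}g_i$ for all $e$. Hence the $g_i$ generate $I$, and each homogeneous relation on the $g_i^*$ is the leading part of a relation on the $g_i$. Take $N$ larger than the $d_i$ and than the degrees of a set of generators of the relations on the $g_i^*$. By (i), a $\fp^N$-perturbation has generators $g_i'$ with initial forms $g_i^*$, and each homogeneous relation on the $g_i^*$ is the leading part of a relation on the $g_i'$.

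Let $0\neq f=\sum h_ig_i'$ and $e=\min(\ord h_i+d_i)$. If $e<\ord f$, we can raise $e$ by subtracting one of these relations from $(h_i)$. So we may assume $e=\ord f$, and then the initial form of $f$ lies in $(g_i^*)$.
\end{proof}

For the rest of this section we make the following convention.
\begin{quotation}
{\em $B$ is a regular local ring, essentially of finite type over $K$, and $I\subset B$ is an unmixed ideal of height $c$. For a finite set $s$ of new variables, $B\loc s$ is the localization of $B[s]$ at $(\fm_B,s)$.}
\end{quotation}

A {\em deformation} of $I$ is an ideal $\cI\subset B\loc s$ which reduces to $I$ modulo $(s)$, such that $s$ is a regular sequence on $B\loc s/\cI$. By the usual criterion of lifting relations, this is the same as an $(s)$-perturbation of $IB\loc s$. By (A), $\cI$ is again unmixed of height $c$. A deformation of $\cI$ is a deformation of $I$. We say that $\cI$ satisfies $(R_k)$ if $B\loc s/\cI$ does, that is, if $\cI$ has no singular prime of height at most $c+k$.

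\begin{lemma}\label{sing}
Let $\fq$ be a singular prime of a deformation $\cI$ of $I$. Every minimal prime of $\fq+(s)$ has the form $(\fp,s)$, where $\fp$ is a singular prime of $I$ and $\hgt\fp\le\hgt\fq$.
\end{lemma}

\begin{proof}
The inequality is Krull's theorem. If $(B/I)_\fp$ were regular, then $B\loc s/\cI$ would be regular at $(\fp,s)$, and hence at $\fq$.
\end{proof}

The following lemma lets us work at one prime at a time.

\begin{lemma}\label{extend}
Let $\fp\supset I$ be a prime and let $\cJ\subset B_\fp\loc s$ be a deformation of $I_\fp$. Let $\fc\not\subset\fp$ be an ideal of $B$. Then $I$ has a deformation $\cI\subset B\loc s$ which is a $\fc\cdot(s)$-perturbation of $IB\loc s$, and whose localization at $(\fp,s)$ is the image of $\cJ$ under an automorphism $s\mapsto fs$ with $f\in B\setminus\fp$.
\end{lemma}

\begin{proof}
Let the row $g$ generate $I$, and let the columns of $\rho$ generate the relations on $g$. Lift $g$ to a row $G$ generating $\cJ$, and lift $\rho$ to a matrix $P$ with $GP=0$. The entries of $G$ and $P$ have a common denominator $q\in B_\fp[s]$ with $q(0)=1$. After multiplying both by $q$, we may assume that their entries lie in $B_\fp[s]$.

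Let $h\in B\setminus\fp$ be a common denominator of all their coefficients, and choose $f\in h\fc\setminus\fp$. Then $G(fs)$ and $P(fs)$ have entries in $B[s]$ and are congruent to $g$ and $\rho$ modulo $\fc\cdot(s)$. Their product is zero. Let $\cI$ be generated by $G(fs)$.
\end{proof}

We first treat singularities whose tangent cone is a union of coordinate axes.

\begin{definition}
Let $\fp\supset I$ be a prime of height $c+1$. We say that $I$ is {\em axial} at $\fp$ if $B_\fp$ has a regular system of parameters $x_1,\dots,x_m,y_1,\dots,y_{c+1-m}$, with $m\ge2$, such that the ideal of initial forms of $I_\fp$ is generated by the $y_l$ and the $x_ix_j$ for $i\ne j$.
\end{definition}

\begin{lemma}\label{axes}
If $I$ is axial at $\fp$, then $I_\fp$ has a deformation satisfying $(R_1)$.
\end{lemma}

\begin{proof}
We may choose the $y_l$ in $I_\fp$. Let $\fn$ be the maximal ideal of $O=(B/I)_\fp$. Take distinct $a_1,\dots,a_m\in K$, and put $z=\sum x_i$ and $w=\sum a_ix_i$. From $\gr O$ we see that $z$ is a non-zero divisor of $O$ and that $\fn^3=z\fn^2$. Since $wx_i\equiv a_izx_i\pmod{\fn^3}$, we have $wx_i=zx_i'$ in $O$ for some $x_i'\equiv a_ix_i\pmod{\fn^2}$. Hence $x_ix_j'-x_jx_i'=0$ in $O$. Lifted to $B_\fp$, these elements have initial forms $(a_j-a_i)x_ix_j$. Therefore $I_\fp$ is generated by the $y_l$ and the maximal minors of the $2\times m$ matrix with rows $(x_i)$ and $(x_i')$.

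Add a new variable to each entry of this matrix. The result is a generic determinantal ring over the regular ring $B_\fp/(y)$. It is Cohen--Macaulay of dimension $2m+1$, so the $2m$ new variables form a regular sequence on it. It is singular only where all entries vanish, which is in codimension $m+1\geq3$.
\end{proof}

\begin{proposition}\label{codim-one}
Suppose that $I$ is radical, and axial at each of its singular primes of height $c+1$. Then $I$ has a deformation satisfying $(R_1)$.
\end{proposition}

\begin{proof}
Let $\fp_1,\dots,\fp_r$ be the singular primes of height $c+1$. We use induction on $r$, the case $r=0$ being trivial. Take the deformation of $I_{\fp_1}$ given by Lemma \ref{axes}. Extend it to $\cI\subset B\loc s$ by Lemma \ref{extend}, with $\fc=(\fp_2\cdots\fp_r)^N$ and $N\gg0$. Let $\fq$ be a singular prime of $\cI$ of height at most $c+1$. By Lemma \ref{sing}, $\fq\subset(\fp_j,s)$ for some $j$. We have $j\neq1$, since $\cI$ satisfies $(R_1)$ at $(\fp_1,s)$.

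Put $\fp=\fp_j$, let $\kappa$ be its residue field, and let $D=B_\fp\loc s/\cI B_\fp\loc s$. By Lemma \ref{perturb} (ii),
\[
\gr_{\fp D}D\cong\kappa\loc s[x_1,\dots,x_m]/(x_ax_b: a\ne b).
\]
So the exceptional divisor of the blow-up of $\fp D$ is a disjoint union of $m$ copies of the regular scheme $\Spec\kappa\loc s$. The blow-up is thus regular along this Cartier divisor. Being proper over the local ring $D$, it is regular everywhere. Hence $D$ is regular outside $V(\fp D)$, and $\fq=\fp B\loc s$ by comparing heights. The displayed isomorphism shows that $\cI$ is axial at $\fq$. Thus $\cI$ satisfies the hypothesis with at most $r-1$ primes.
\end{proof}

In higher codimension we use linkage. The next lemma is due to Peskine and Szpiro \cite{PS} and to Huneke and Ulrich \cite{HU1}, \cite{HU2}. We recall the argument because we need this exact form.

\begin{lemma}\label{licci}
If $I$ is licci, then every deformation of $I$ is licci, and some deformation satisfies $(R_3)$.
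\end{lemma}

\begin{proof}
Let $I$ be linked to a Cohen--Macaulay ideal $I'$ by $f_1,\dots,f_c$. Let $\cI'\subset B'$ be a deformation of $I'$, and lift the $f_i$ to $F_i\in\cI'$. Then $(F):\cI'$ is a deformation of $I$ linked to $\cI'$. Indeed, $B'/\cI'$ is a maximal Cohen--Macaulay module over the Gorenstein ring $B'/(F)$, so forming its dual commutes with reduction modulo the new variables. This proves the first assertion.

For the second we use induction on the number of links. A complete intersection $(f_i)$ deforms to $(f_i+s_i)$, which has regular quotient. Suppose that $\cI'=(G_1,\dots,G_a)$ satisfies $(R_3)$. With new variables $z_{ij}$, put $F_i'=F_i+\sum z_{ij}G_j$ and $\cI=(F'):\cI'B'\loc z$. Let $\mathfrak Q\supset\cI$ be a prime of height at most $c+3$, and let $\fq=\mathfrak Q\cap B'$.

If $\fq\not\supset\cI'$, then $\cI_{\mathfrak Q}=(F')$ and the $F_i'$ are variables over $B'_\fq$, so $\mathfrak Q$ is not singular. Otherwise $\cI'_\fq$ is generated by $c$ of the $G_j$, say $y_1,\dots,y_c$, which are part of a regular system of parameters. Then $F'=Zy$, where the entries of the $c\times c$ matrix $Z$ are variables over $B_\fq'$, and $\cI_{\mathfrak Q}=(Zy,\det Z)$. The $y_i$ and the $(c-1)$-minors of $Z$ generate an ideal of height at least $c+4$. So one of these minors, say the upper left one, is not in $\mathfrak Q$. Then $\cI_{\mathfrak Q}=(F_1',\dots,F_{c-1}',\det Z)$, and these elements are part of a regular system of parameters.
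\end{proof}

\begin{proposition}\label{codim-three}
Let $k\le3$. If $I_\fp$ is licci for all primes $\fp\supset I$ of height at most $c+k$, then $I$ has a deformation satisfying $(R_k)$.
\end{proposition}

\begin{proof}
For a deformation $\cI\subset B\loc s$, let $Z(\cI)$ be the set of $\fp\in\Spec B$ such that $(\fp,s)$ contains a singular prime of $\cI$ of height at most $c+k$. This set is closed. By Lemma \ref{sing}, its generic points have height at most $c+k$, and it does not grow when $\cI$ is deformed further. Choose $\cI$ with $Z(\cI)$ minimal, and suppose that $\fp$ is a generic point of $Z(\cI)$. By Lemma \ref{licci}, $\cI_{(\fp,s)}$ is licci and has a deformation satisfying $(R_3)$. Lemma \ref{extend} extends this to a deformation $\cI'$ of $\cI$. Then $\fp\notin Z(\cI')$, contradicting minimality. So $Z(\cI)$ is empty.
\end{proof}

For Cohen--Macaulay ideals, the generic links of \cite{HU1}, \cite{HU2} offer another route to statements like Proposition \ref{codim-three}, and it should be regarded as close to their work. Our last step removes the auxiliary variables.

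\begin{proposition}\label{specialize}
Let $I_0\subset R$ be homogeneous and unmixed, with $\dim R/I_0=d$. Let $\fb$ be an ideal generated by linear forms such that $\dim R/(I_0+\fb)<d-k$. Suppose that $I_0R_\fm$ has a deformation satisfying $(R_k)$. Then for every $N\gg0$ it has a $\fb^N$-perturbation $I$ such that $I^*=I_0$ and $\hat R/I\hat R$ satisfies $(R_k)$.
\end{proposition}

\begin{proof}
Let $\cI$ be the deformation, with variables $s_1,\dots,s_m$. It defines a closed subscheme $\mathcal X$ of a neighborhood of the origin in $\mathbb A^{n+t}\times\mathbb A^m$. After shrinking, $\mathcal X$ has pure dimension $d+m$, its singular locus has dimension less than $d+m-k$, and $\mathcal X\cap\{s=0\}\subset V(I_0)$.

Let $\Lambda$ be the space of polynomials in $\fb^N$ of degree at most $N+1$. For $\phi\in\Lambda^m$, substituting $s=\phi$ in $\cI$ gives a $\fb^N$-perturbation $I$ of $I_0R_\fm$, and $I^*=I_0$ by Lemma \ref{perturb}. The ideal $I$ defines $Y=\mathcal X\cap\{s=\phi\}$ near the origin. All components of $Y$ have dimension at least $d$.

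At a point outside $V(\fb)$, the value and the differential of $\phi$ can be prescribed freely. So for a point $p\in\mathcal X\setminus V(\fb)$, the condition $p\in Y$ has codimension $m$ in $\Lambda^m$. Suppose that $p$ is a smooth point, and let $T'$ be the kernel of $T_p\mathcal X\to K^{n+t}$. Then $ds-d\phi$ is injective on $T'$, and as $\phi$ varies it induces every linear map $T_p\mathcal X/T'\to K^m/ds(T')$. The source has dimension $d$ more than the target, so failure of surjectivity is a further condition of codimension at least $d+1$.

Counting dimensions, we get the following for general $\phi$. Outside $V(\fb)$, the scheme $Y$ is smooth of dimension $d$ wherever $\mathcal X$ is smooth, and it meets the singular locus of $\mathcal X$ in dimension less than $d-k$. Finally, $Y\cap V(\fb)\subset V(I_0+\fb)$ has dimension less than $d-k$. Hence $Y$ satisfies $(R_k)$, and (C) finishes the proof.
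\end{proof}

\section{Prime and Normal Liftings}

Let $J\subset S$ be a non-zero proper monomial ideal and let $t\geq1$. We recall the construction of \cite{MN}. Choose $M$ larger than all exponents in the minimal generators of $J$. A {\em lifting matrix} has entries $L_{j,i}=X_j+\lambda_{j,i}$ for $1\le j\le n$ and $1\le i\le M$, where the $\lambda_{j,i}$ are linear forms in $u_1,\dots,u_t$. Replace each minimal generator $X^a$ of $J$ by $\prod_j\prod_{i\le a_j}L_{j,i}$. The resulting ideal is a homogeneous $t$-lifting of $J$ with the same graded Betti numbers \cite[Proposition 2.6, Corollary 2.10]{MN}.

\begin{quotation}
{\em From now on, $I_0\subset R$ is the lifting of $J$ obtained from general linear forms $\lambda_{j,i}$.}
\end{quotation}

For $C\subset\{1,\dots,n\}$, let $X_C=\{X_j:j\in C\}$, and let $J_C\subset K[X_C]$ be obtained from $J$ by setting the other variables equal to $1$. For $a\in\mathbb N^C$ with all $a_j<M$, put $\fp_{C,a}=(L_{j,a_j+1}:j\in C)$.

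\begin{lemma}\label{structure}
\begin{itemize}
\item[(i)] If a prime $\fp$ does not contain $(u)$, then the entries $L_{j,i}$ lying in $\fp$ are linearly independent. The ideal $I_0$ is radical.
\item[(ii)] The localization of $I_0$ at $\fp_{C,a}$ is generated by the image of $\sqrt{J_C:X^a}$ under $X_j\mapsto L_{j,a_j+1}$. The minimal primes of $I_0$ are the $\fp_{C,a}$ with $\sqrt{J_C:X^a}=(X_C)$.
\item[(iii)] $I_0$ is unmixed if and only if $J$ is. In that case, $I_0$ is connected in codimension one if and only if $J$ is.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From each row having an entry in $\fp$, keep one such entry and subtract it from the others. The differences are general linear forms in $u$. They do not span all linear forms in $u$, so there are fewer than $t$ of them and they are independent. Hence $I_0R_\fp$ is generated by squarefree monomials in part of a regular system of parameters. No associated prime of $I_0$ contains $(u)$, so $I_0$ is radical.

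(ii) The prime $\fp_{C,a}$ contains no entries except its generators. So the lifting of $X^b$ becomes a unit times the product of those $L_{j,a_j+1}$ with $j\in C$ and $b_j>a_j$. This gives the first claim. If a prime contains $I_0$, take from each row the first entry lying in it, if there is one. These entries already generate a prime containing $I_0$. The second claim follows.

(iii) By (ii), a set $C$ occurs in a minimal prime of $I_0$ exactly when $(X_C)$ is associated to $J$. This proves the first claim. Now let $J$ be unmixed of height $c$. The minimal primes of $I_0$ are the $\fp_{C,a}$ with $(X_C)$ minimal over $J$ and $X^a\notin J_C$. Lowering one $a_j$ gives an adjacent component, so $\fp_{C,a}$ is joined to $\fp_{C,0}$. If $|C\cup C'|=c+1$, then $\fp_{C,0}$ and $\fp_{C',0}$ are adjacent. Conversely, if $\fp_{C,a}$ and $\fp_{C',a'}$ are adjacent, then $|C\cup C'|\le c+1$.
\end{proof}

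\begin{remark}\label{correction}
Many components of $I_0$ can meet in codimension one, which is why we need Lemma \ref{axes} for all $m$. If $J$ is squarefree, then $I_0$ is the cone over $J$ after a change of coordinates. Thus $(X_1X_2,X_1X_3,X_2X_3)$, with $t=1$, lifts to three lines through a point outside the plane $u_1=0$. So parts (b) and (d) of \cite[Theorem 3.4]{MN}, as stated in the 1999 version, need a correction.

For $J$ unmixed of height $c$ and $t\ge2$, the correct statement is that $I_0$ defines a generalized stick figure if and only if no three minimal primes of $J$ generate an ideal of height $c+1$. Indeed, a prime $\fp\supset I_0$ of height $c+1$ contains at most $c+1$ entries. If two of them are in the same row, at most two components pass through $\fp$. Otherwise distinct components through $\fp$ have distinct sets $C$. For the converse, use the primes $\fp_{C,0}$.
\end{remark}

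We need two more lemmas. The first compares a ring with its tangent cone.

\begin{lemma}\label{rees}
Let $(A,\fn)$ be a complete local ring with residue field $K$, and suppose that $G=\gr A$ is reduced.
\begin{itemize}
\item[(i)] If $A$ satisfies $(R_1)$, and $G$ is equidimensional and connected in codimension one, then $A$ is a domain.
\item[(ii)] If $A$ is a domain, then $G$ is equidimensional.
\item[(iii)] If $A$ is normal, then the punctured spectrum of $G_\fp$ is connected whenever $\dim G_\fp\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA=A[v,\fn v^{-1}]$ be the extended Rees algebra, so that $\cA/v\cA=G$ and $\cA[v^{-1}]=A[v,v^{-1}]$. Since $G$ is reduced, $\cA$ is a discrete valuation ring at each minimal prime $\fq$ of $v\cA$, and it has depth at least two at every other prime containing $v$. So $\cA$ satisfies $(R_1)$ if $A$ does, and it is normal if $A$ is.

(i) Each such $\fq$ contains a unique minimal prime $\pi(\fq)$ of $\cA$. The minimal primes of $\cA$ are homogeneous, so by (A) they all arise in this way. Suppose that $\fq$ and $\fq'$ lie in a prime $\fp$ which has height one in $G$. Then $\cA_\fp$ is Cohen--Macaulay and satisfies $(R_1)$, so it is a normal domain and $\pi(\fq)=\pi(\fq')$. Thus $\pi$ is constant, and $A$ has only one minimal prime. Also $A$ is reduced because $G$ is.

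(ii) Apply Krull's theorem to $v$ in the catenary domain obtained by localizing $\cA$ at its homogeneous maximal ideal.

(iii) By (C), the completion of $\cA_\fp$ is a domain. Now apply (B) to $v$.
\end{proof}

\begin{lemma}\label{not-S2}
Suppose that $J$ is unmixed and $S/J$ does not satisfy $(S_2)$. Then there are $C$ and $a$ such that $K[X_C]/\sqrt{J_C:X^a}$, localized at $(X_C)$, has dimension at least two and disconnected punctured spectrum. If $J$ is squarefree, then $a=0$.
\end{lemma}

\begin{proof}
The locus where $(S_2)$ fails is defined by a monomial ideal. So for some $C$, the unmixed ring $K[X_C]/J_C$ has dimension at least two and depth one. Its first local cohomology module $H$ is non-zero and has finite length.

We compute $H$ from the \v Cech complex, as in \cite{Ta}. Its part of degree $a\in\mathbb Z^C$ does not depend on the size of the negative entries of $a$. Finite length therefore gives $H_a\ne0$ for some $a\in\mathbb N^C$. For such $a$ we have $H_a=\tilde H^0(\Delta_a;K)$, where $\Delta_a$ is the simplicial complex of $\sqrt{J_C:X^a}$. Hence $\Delta_a$ is disconnected, and its ring has the same dimension as $K[X_C]/J_C$ by unmixedness. A cone is connected, so every $X_j$, $j\in C$, occurs in a minimal generator of $J_C:X^a$. This forces $a_j<M$, and it forces $a=0$ if $J$ is squarefree.
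\end{proof}

\begin{theorem}\label{main}
Let $J\subset S$ be a monomial ideal and let $t\ge2$.
\begin{itemize}
\item[(a)] $J$ has a prime formal $t$-lifting $I$ with $I^*=I_0$ if and only if $J$ is unmixed and connected in codimension one. In this case $\hat R/I$ can be chosen nonsingular in codimension one.
\item[(b)] $J$ has a formal $t$-lifting $I$ with $I^*=I_0$ and $\hat R/I$ a normal domain if and only if $S/J$ satisfies $(S_2)$. This includes every Cohen--Macaulay, and so every Artinian, monomial ideal.
\end{itemize}
In both cases, for any given $N$, the ideal $I$ can be chosen to be generated by polynomials and to agree with $I_0$ modulo $(u)^N$.
\end{theorem}

\begin{proof}
Let $J$ be unmixed of height $c$. By Lemma \ref{structure}, $I_0$ is radical and unmixed of height $c$. Let $\fp$ be a singular prime of $I_0$ of height $c+1$. Since $t\ge2$, it does not contain $(u)$. At least two components pass through $\fp$, and each is defined by $c$ entries of the lifting matrix. So $\fp$ contains exactly $c+1$ entries. They form a regular system of parameters of $R_\fp$, and $I_0R_\fp$ defines a union of coordinate axes. Thus $I_0$ is axial at $\fp$.

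Apply Proposition \ref{codim-one}, and then Proposition \ref{specialize} with $\fb=(u)$ and $k=1$. We get an ideal $I$, generated by polynomials, such that $I^*=I_0$, $I+(u)^N=I_0+(u)^N$, and $\hat R/I$ satisfies $(R_1)$. The sequence $u$ is regular on $R/I_0=\gr(\hat R/I)$, hence on $\hat R/I$. So $I$ is a formal $t$-lifting of $J$.

If $J$ is connected in codimension one, then $I$ is prime by Lemmas \ref{structure} (iii) and \ref{rees} (i). If $S/J$ satisfies $(S_2)$, then $J$ is unmixed by Hartshorne's theorem \cite{Ha2}, so the construction applies. By (A) the ring $\hat R/I$ satisfies $(S_2)$, so it is normal. This proves that the conditions are sufficient.

Conversely, let $I$ be a prime formal lifting with $I^*=I_0$. By Lemma \ref{rees} (ii) the radical ideal $I_0$ is unmixed, and so $J$ is unmixed. By (B), applied to $u_1,\dots,u_t$, the ideal $J$ is connected in codimension one. If $S/J$ does not satisfy $(S_2)$, take $C$ and $a$ from Lemma \ref{not-S2}. By Lemma \ref{structure} (ii), the localization of $R/I_0$ at $\fp_{C,a}$ has dimension at least two and disconnected punctured spectrum. By Lemma \ref{rees} (iii), $\hat R/I$ is not normal.
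\end{proof}

In two important cases the tangent cone can be left out of the statement.

\begin{corollary}\label{free}
Let $t\ge2$.
\begin{itemize}
\item[(i)] A monomial ideal without embedded primes has a prime formal $t$-lifting if and only if it is equidimensional and connected in codimension one.
\item[(ii)] A squarefree monomial ideal $J$ has a normal formal $t$-lifting if and only if $S/J$ satisfies $(S_2)$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives sufficiency, and (B) gives necessity in (i). If $\hat R/I$ is normal, then its completion at each prime $(X_C,u)$ containing $I$ is a domain. By (B), each localization $(S/J)_{(X_C)}$ is equidimensional and connected in codimension one. Now use Lemma \ref{not-S2}.
\end{proof}

The initial ideal of a homogeneous prime is equidimensional and connected in codimension one \cite{KS}, and every monomial ideal is the initial ideal of a radical ideal \cite[Corollary 3.8]{MN}. For a local order we can prescribe the initial ideal of a prime.

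\begin{corollary}
Let $t\ge2$. Order the monomials of $R$ so that those of lower degree come first, breaking ties lexicographically with $X_1>\dots>X_n>u_1>\dots>u_t$. If $J$ is unmixed and connected in codimension one, then $J\hat R$ is the initial ideal of a prime ideal of $\hat R$.
\end{corollary}

\begin{proof}
The ideal $I$ of Theorem \ref{main} has the same leading monomials as $I^*=I_0$. These generate $JR$, because they include the generators of $J$ and the Hilbert functions agree.
\end{proof}

Passing from a reduced ring to a normal one is much more restricted for graded Gr\"obner degenerations; see \cite{CDV}. For tangent cones there is a complete answer.

\begin{corollary}
A Stanley--Reisner ring of dimension at least two is the associated graded ring of a normal complete local domain if and only if it satisfies $(S_2)$.
\end{corollary}

\begin{proof}
Necessity follows from Lemmas \ref{rees} and \ref{not-S2}. An unmixed squarefree monomial ideal is axial at its singular primes of codimension one. So Propositions \ref{codim-one} and \ref{specialize}, with $t=0$ and $\fb=\fm$, give a ring $A$ satisfying $(R_1)$ with the prescribed associated graded ring. By (A), applied to the extended Rees algebra, $A$ also satisfies $(S_2)$.
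\end{proof}

It remains to consider hyperplane sections, that is, $t=1$. Here we give up control of the tangent cone.

\begin{proposition}\label{one-variable}
Assume that $K$ has characteristic zero. If $J$ is unmixed, connected in codimension one and not Artinian, then $J$ has a prime formal $1$-lifting.
\end{proposition}

\begin{proof}
Let $d=\dim S/J\ge1$. Take $I$ from Theorem \ref{main} with $t=2$, and put $A=R_\fm/I$. By (C), the normalization $\bar A$ is local. Since $u_1,u_2$ is a regular sequence,
\[
E=A[v,w_1,w_2]/(u_1-vw_1,\,u_2-vw_2)
\]
is the extended Rees algebra of $(u_1,u_2)$. It is a graded domain, with $\deg w_i=1$ and $\deg v=-1$. Its homogeneous maximal ideal $\mathfrak M=(X,v,w)$ has height $d+3$. The normalization $\bar E$ is graded with $\bar E_0=\bar A$. A prime of $\bar E$ over $\mathfrak M$ contains every homogeneous element of non-zero degree, as its equation of integral dependence shows. So there is only one such prime, and $\bar E_{\mathfrak M}$ is a normal local domain.

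Let $h_i=w_i-\alpha_i$ for $i=1,2$, where the $\alpha_i$ are general linear forms in $X$ and $v$. We have $E/vE=(S/J)_{(X)}[w_1,w_2]$, so $v,h_1,h_2$ is a regular sequence in $E_{\mathfrak M}$. Hence the completion $O$ of $E_{\mathfrak M}/(h_1,h_2)$ is the quotient of $K[[X,v]]$ by a formal $1$-lifting of $J$. By (A) it is unmixed.

The linear forms in $X,v,w$ have only the closed point as a base point. By Bertini's theorem and (C), $O$ is generically reduced, and the completion $O'$ of $\bar E_{\mathfrak M}/(h_1,h_2)$ satisfies $(R_1)$. Here we use $\dim O'=d+1\ge2$. By (B), $O'$ is connected in codimension one. Together with $(R_1)$, this makes $\Spec O'$ irreducible. It maps onto $\Spec O$, so $O$ is a domain.
\end{proof}

\section{Limits of Lifting and Artinian Monomial Ideals}

Our negative results all come from one lemma on quadratic monomial ideals. It adapts Schlessinger's observation \cite{Sch} that a cone with no deformations of negative degree keeps its vertex in every deformation. For squarefree ideals the first order calculation is a special case of \cite{AC}.

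Let $k$ be any field, let $r\ge3$, and let $\fa\subset k[x_1,\dots,x_r]$ be generated by quadratic monomials, squares being allowed. Consider the following conditions.
\begin{itemize}
\item[(H1)] If $x_ix_j\in\fa$ and $l\notin\{i,j\}$, then, possibly after interchanging $i$ and $j$, there is $p\ne j$ with $x_ix_p\in\fa$ and $x_px_l\notin\fa$.
\item[(H2)] For each $i$, the graph with vertex set $\{j\ne i:x_ix_j\in\fa\}$, in which $j$ and $p$ are adjacent when $x_jx_p\notin\fa$, is connected.
\end{itemize}

\begin{lemma}\label{rigid}
Assume {\rm (H1)} and {\rm (H2)}. Let $I\subset k[[x,u]]$ be a formal lifting of $\fa$, with generators $G_{ij}\equiv x_ix_j\pmod{(u)}$. After a substitution $x_i\mapsto x_i-a_i(u)$ with $a_i(0)=0$, one of the following holds.
\begin{itemize}
\item[(i)] $I\subset(x_1,\dots,x_r)^2$.
\item[(ii)] There is an integer $\mu\geq1$ such that, for $\deg x_i=\mu$ and $\deg u_l=1$, the lowest degree form of $G_{ij}$ is $x_ix_j$ if $i\neq j$ and $x_i^2+b_ix_i$ if $i=j$. The $b_i\in k[u]$ are forms of degree $\mu$, not all zero.
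\end{itemize}
In particular, if $\fa$ is squarefree then (i) holds.
\end{lemma}

\begin{proof}
Suppose that (i) fails. Let $\mu\in\frac12\mathbb Z$ be the largest number such that, for $\deg x_i=\mu$, all terms of all the $G_{ij}$ have degree at least $2\mu$. Then $\mu>0$. The part of $G_{ij}$ of degree $2\mu$ is
\[
Q_{ij}=x_ix_j+\ell_{ij}+c_{ij},
\]
where $\ell_{ij}$ is linear in $x$ and $c_{ij}\in k[u]$. By the choice of $\mu$, the $\ell_{ij}$ and $c_{ij}$ are not all zero.

Let $x_ix_j,x_ix_p\in\fa$ with $j\ne p$. Since relations lift, $x_pG_{ij}-x_jG_{ip}=\sum\gamma_eG_e$ with all $\gamma_e\in(u)$. The terms of the $\gamma_e$ of degree at most $\mu$ do not involve $x$. The $Q_e$ are linearly independent over $k[u]$, so there are no terms of degree less than $\mu$. Taking the part of degree $3\mu$ gives
\begin{equation}\label{relation}
x_pQ_{ij}-x_jQ_{ip}=\sum\gamma^0_eQ_e,\qquad\gamma_e^0\in k[u].
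\end{equation}
The part quadratic in $x$ shows that $x_p\ell_{ij}-x_j\ell_{ip}\in\fa\,k[x,u]$. With $p$ as in (H1), the coefficient of $x_px_l$ shows that $x_l$ does not occur in $\ell_{ij}$ for $l\neq i,j$. By (H2), the coefficients of the monomials $x_jx_p$ show that for $j\neq i$ the coefficient $a_i$ of $x_j$ in $\ell_{ij}$ does not depend on $j$. Substitute $x_i\mapsto x_i-a_i$. This preserves degrees, and now $\ell_{ij}=0$ for $i\ne j$ and $\ell_{ii}=b_ix_i$.

Return to \eqref{relation}. If $j,p\ne i$, then all $\gamma_e^0$ vanish. If $j=i$, then only $\gamma^0_{ip}=b_i$ can be non-zero. In both cases the part linear in $x$ reads $c_{ij}x_p-c_{ip}x_j=0$. By (H1) every generator occurs in such a relation, so all $c_{ij}$ vanish. If some $b_i$ is non-zero, we have (ii). Otherwise the substitution has increased $\mu$, and we repeat the argument. If the process never stops, the substitutions converge and give (i).
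\end{proof}

\begin{example}\label{pentagon}
Let $J=(x_i^2,\ x_ix_{i+2}: i\in\mathbb Z/5)\subset K[x_1,\dots,x_5]$. This ideal is Artinian of colength $11$. For (H1), take $p\in\{3,4\}$ for the generator $x_1^2$, and $p\in\{1,3\}$ for $x_1x_3$. Condition (H2) holds because $x_{i+2}x_{i+3}\notin J$.

{\em Every homogeneous lifting of $J$ comes from a lifting matrix.} Indeed, if it is not $JR$, then $\mu=1$ and $G_{ij}=Q_{ij}$ in the proof of Lemma \ref{rigid}. After a linear substitution its generators are $x_ix_{i+2}$ and $x_i(x_i+b_i)$. In particular, no homogeneous lifting is prime.

{\em No formal $1$-lifting of $J$ is prime.} Suppose that $O=K[[x,u]]/I$ is a domain. It is free of rank $11$ over $K[[u]]$. Case (i) of the lemma is impossible, since $I$ and $(x)$ would be distinct nested primes of height five. So (ii) holds, with $b_i=\beta_iu^\mu$. Let $\nu$ be the valuation of the normalization $\bar O$, scaled so that $\nu(u)=1$. Choose $i$ with $\nu(x_i)$ minimal. If $\nu(x_i)<\mu$, then $x_i^2$ is the only term of least value in $G_{ii}$, which is absurd. Hence all the $x_i/u^\mu$ lie in $\bar O$, and we get a homomorphism
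\[
O'=K[z][[u]]\big/\big(u^{-2\mu}G_{ij}(u^\mu z,u)\big)\longrightarrow\bar O,\qquad z_i\mapsto x_i/u^\mu .
\]
The ring $O'/uO'=K[z]/(z_iz_{i+2},\,z_i(z_i+\beta_i))$ has length at most $11$. So $O'$ is generated by $11$ elements over $K[[u]]$. Its image contains $O$, so the map is injective. Thus $O'$ is a domain finite over $K[[u]]$, and hence local. But $O'/uO'$ has at least two maximal ideals, because some $\beta_i\ne0$.

So Theorem \ref{main} needs both the terms of higher order and the bound $t\ge2$, and Proposition \ref{one-variable} fails for Artinian ideals.
\end{example}

\begin{example}\label{cube}
Let $J\subset K[x_1,\dots,x_8]$ be the Stanley--Reisner ideal of the edge graph of a cube. It is generated by the $x_ix_j$ for non-adjacent vertices $i\neq j$, and it is Cohen--Macaulay of height six. In (H1), take $p=l$ if $l$ is not adjacent to $i$. Otherwise let $p$ be a neighbor of $l$ other than $i$ and $j$. The graphs in (H2) are stars with three edges.

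By Lemma \ref{rigid}, after a substitution every formal lifting of $J$ lies in the square of the prime $(x)$, which has height eight. So {\em every formal lifting of $J$ is singular in codimension two}. Thus Theorem \ref{main} cannot be improved from $(R_1)$ to $(R_2)$, whatever the tangent cone.
\end{example}

\begin{example}\label{veronese}
Let $\fv=(x_1y_1,x_2y_2,x_3y_3,x_1x_2,x_1x_3,x_2x_3)$, a degeneration of the ideal of the Veronese surface. For (H1), use $x_2$ or $x_3$ for the generator $x_1y_1$, and use $y_1$ for $x_1x_2$. In the graph of (H2) for $x_1$, the vertex $y_1$ is adjacent to $x_2$ and $x_3$. The graph for $y_1$ is a point. So after a substitution every formal lifting of $\fv$ is singular at the prime $(x,y)$, which has codimension three in it.
\end{example}

For Artinian ideals, the singularity of Example \ref{veronese} is the first obstruction. It is detected by the following pattern.

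\begin{definition}
A {\em claw} of $J$ consists of a monomial $m$ and powers $m_1,m_2,m_3$ of three different variables, such that $mm_i\notin J$ for all $i$ and $mm_im_j\in J$ for all $i\ne j$.
\end{definition}

\begin{theorem}\label{artinian}
Let $J\subset S$ be an Artinian monomial ideal.
\begin{itemize}
\item[(a)] For every $t\ge3$, $J$ has a formal $t$-lifting $I$ with $I^*=I_0$ such that $\hat R/I$ is a Cohen--Macaulay normal domain, nonsingular in codimension two.
\item[(b)] Let $t\geq4$. There is such a lifting which is nonsingular in codimension three if and only if $J$ has no claw.
\end{itemize}
\end{theorem}

\begin{proof}
Let $k\in\{2,3\}$ with $k<t$, and let $\fp\supset I_0$ be a prime of height at most $n+k$. Then $\fp\not\supset(u)$. By Lemma \ref{structure} (i), the entries of the lifting matrix in $\fp$ are part of a regular system of parameters, so there are at most $n+k$ of them. Since $J$ contains a power of each variable, every row has an entry in $\fp$. If a row has only one, that entry belongs to $I_0R_\fp$.

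Perfect ideals of height at most two are licci \cite{PS}. Hence so is any perfect ideal of height $n$ in $R_\fp$ which contains $n-2$ members of a regular system of parameters. This applies to $I_0R_\fp$ if at most two rows have more than one entry in $\fp$, and in particular if $k=2$.

In the remaining case three rows, say the first three, have exactly two entries in $\fp$. Call them $x_j=L_{j,a_j+1}$ and $y_j=L_{j,b_j+1}$, with $a_j<b_j$. Each other row has one entry $z_j=L_{j,a_j+1}$ in $\fp$. Then
\[
I_0R_\fp=(z_4,\dots,z_n,x_1y_1,x_2y_2,x_3y_3)+\fb,
\]
where $\fb$ is generated by squarefree monomials in $x_1,x_2,x_3$. If $\fb=0$, this is a complete intersection. If some $x_j$ lies in $\fb$, it is licci by the previous paragraph. If some $x_j$ divides all generators of $\fb$, then the link by the displayed complete intersection contains $y_j$, and again $I_0R_\fp$ is licci.

The only other possibility is $\fb=(x_1x_2,x_1x_3,x_2x_3)$, that is, $I_0R_\fp=(z)+\fv$. The components of $I_0$ correspond to the monomials outside $J$, and
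\[
\fv=(x_1,x_2,x_3)\cap(y_1,x_2,x_3)\cap(x_1,y_2,x_3)\cap(x_1,x_2,y_3).
\]
So this happens exactly when $m=X^a$ and $m_j=X_j^{b_j-a_j}$ form a claw.

Thus Proposition \ref{codim-three} applies for $k=2$, and it applies for $k=3$ if there is no claw. As in Theorem \ref{main}, Proposition \ref{specialize} then gives a formal lifting $I$ with $I^*=I_0$ such that $\hat R/I$ satisfies $(R_k)$. This ring is Cohen--Macaulay because $u$ is a regular system of parameters on it in the weak sense, namely a regular sequence with Artinian quotient. Hence it is normal. This proves (a) and half of (b).

Now suppose that $J$ has a claw, that $t\ge4$, and that $I^*=I_0$. The $n+3$ entries attached to the claw generate a prime $\fp\not\supset(u)$, and $I_0R_\fp=(z)+\fv$. Let $A=\hat R/I$ and let $\cA$ be its extended Rees algebra, so that $\cA/v\cA=R/I_0$. Choose a coefficient field $\kappa$ in the completion of $\cA_\fp$. This completion is then the quotient of $\kappa[[x,y,v]]$ by a formal $1$-lifting of $\fv$. By Example \ref{veronese}, it is singular at a prime of height three not containing $v$. By (C), $\cA[v^{-1}]=A[v,v^{-1}]$ does not satisfy $(R_3)$, and so neither does $A$.
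\end{proof}

We can now give a local counterpart of \cite[Corollary 3.7]{MN}, with normal domains in place of stick figures.

\begin{corollary}
Let $(h_0,\dots,h_e)$ be a finite O-sequence and let $t\ge2$. There is a normal complete local domain of dimension $t$ whose associated graded ring is reduced and Cohen--Macaulay with Hilbert series $\sum h_iT^i/(1-T)^t$. If $t\le3$, it can be chosen to have an isolated singularity.
\end{corollary}

\begin{proof}
By Macaulay's theorem, $(h_i)$ is the Hilbert function of $S/J$ for an Artinian monomial ideal $J$. Apply Theorems \ref{main} and \ref{artinian}.
\end{proof}

The graded analogue is false. A homogeneous prime with $h$-vector $(1,2,1,1)$ would have degree five and would contain a complete intersection of two quadrics of the same codimension.

\begin{remark}\label{open}
Two questions remain if the tangent cone is allowed to differ from $I_0$.

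First, some monomial ideals with embedded primes do have prime liftings. For example, a Gr\"obner degeneration lifts the generic initial ideal of the rational quartic curve to a prime. We do not classify these ideals.

Second, let $k$ be the largest integer such that every Artinian monomial ideal has, for all large $t$, a formal $t$-lifting satisfying $(R_k)$. Theorem \ref{artinian} gives $k\ge2$. Also $k\le3$: a lifting of $(X_1,X_2)^2$ is singular where the six entries of its Hilbert--Burch matrix vanish, which is in codimension at most four. With the tangent cone $I_0$ prescribed, the answer is exactly two. But a claw does not obstruct all liftings, since $(X_1,X_2,X_3)^2$ has a claw and lifts to the maximal minors of a generic $2\times4$ matrix. We expect that $k=2$, but we have not proved it.
\end{remark}

\end{document}
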